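# Maximum relative height of ground states in random media: the Airy law in narrow and in wide samples

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the law of the maximal relative height (MRH) of the ground state of a closed elastic line in a random potential, in three regimes. In the random-periodic class we treat the lattice model, for any period $\ell\ge3$ and any disorder without atoms. The ground state converges to a Brownian bridge, and its MRH converges with all moments to the Airy distribution. This proves a numerical finding of Rambeau, Bustingorry, Kolton and Schehr. In the random-manifold class we work with the directed landscape and optimize the starting point over a window of scaled width $R$. As $R\to\infty$ the ground state again becomes a Brownian bridge, with amplitude proportional to $(\log R)^{-1/6}$. Its MRH is therefore also Airy distributed, although the roughness exponent of this class is $2/3$. At every fixed $R$, the MRH exceeds $z$ with probability $\exp[-(32\sqrt3+o(1))z^3]$, which no Gaussian interface reproduces.

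## I. Introduction

Few extreme value problems for strongly correlated variables can be solved exactly, and fluctuating interfaces supply some of the best examples. For a closed line $u(x)$ of length $L$, a natural observable is the maximal relative height

$$h_m=\max_x u(x)-\frac1L\int_0^L u(x)\,dx .$$

It was introduced in Ref. [2]. For the thermal harmonic line, Majumdar and Comtet showed that $h_m/\sqrt L$ follows the Airy distribution [3]. The same law governs solid-on-solid models without disorder [4]. Gaussian interfaces with another roughness exponent $\zeta$ give other laws [5].

Rambeau, Bustingorry, Kolton and Schehr [1] asked what quenched disorder does to this picture. They sampled ground states in the random-periodic class (RPG, $\zeta=1/2$) and in the random-manifold class (RMG, $\zeta=2/3$), as well as depinning configurations. Their RPG data could not be told apart from the Airy law. Their RMG data were close to, but distinct from, those of the Gaussian interface with $\zeta=2/3$. They also conjectured that the right tail is Gaussian in every case. All of these statements about disordered lines rest on simulations.

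More is now known about the underlying polymers. On a cylinder at positive temperature, Brunet computed winding fluctuations [6], and Gu and Komorowski proved a central limit theorem for them [7]. In the plane, the zero-temperature scaling limit is the directed landscape [8,9]. A geodesic with fixed ends, *conditioned* to have an exceptionally low energy, becomes diffusive [10,11], and Ganguly, Hegde and Zhang proved that it converges to a Brownian bridge [12]. Das, Dauvergne and Virág obtained a large deviation principle for the landscape and for its geodesic [13]. In wide samples, extreme value statistics gives logarithmic corrections to the optimal *energy* [14]; see Ref. [15] for a recent Gumbel theorem of this kind. To our knowledge, the limiting *shape* of the closed ground state had not been determined, either in narrow or in wide samples.

We determine it here in both cases, and obtain the Airy law each time. In between, at finite width, we find a cubic tail and compute its constant.

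Section II recalls the Gaussian facts that we need. Section III defines the models, Section IV states and discusses the results, and Section V concludes. The proofs are in Appendices A–D.

## II. Reminder on Gaussian interfaces

Let $B$ be the standard Brownian bridge on $[0,1]$. The variable $\max B-\int_0^1B$ has the Airy density $f_{\rm Airy}$ [3]. Its mean is $\sqrt{\pi/8}$, its variance is $5/12-\pi/8$, and [3,16]

$$f_{\rm Airy}(z)\sim72\sqrt{6/\pi}\;z^2e^{-6z^2},\qquad z\to\infty. \tag{1}$$

The MRH of any nondegenerate Gaussian interface satisfies $\mathbb P(h_m>z)\ge e^{-Cz^2}$ for large $z$, because the relative height at a single point already does.

We will use the Poincaré–Borel description of the bridge. Consider the functions $v$ that vanish at $0$ and $1$ and are linear between the points $i/k$. They form a Euclidean space of dimension $2m=k-1$, with squared norm $Q(v)=\int_0^1v'^2$. Let $\mathsf U$ be the uniform law on its unit sphere.

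The linear interpolation of $B$ is a standard Gaussian vector in this space. It thus equals $\chi\omega$, where $\omega$ has law $\mathsf U$ and $\chi^2$ is an independent chi-square variable with $2m$ degrees of freedom. We have $\chi^2/2m\to1$ in probability, and $\mathbb E\chi^p\ge(2m)^{p/2}$ for $p\ge2$. Hence, as $k\to\infty$,

$$\sqrt{2m}\,\omega\Rightarrow B,\qquad \sup_k\mathbb E\|\sqrt{2m}\,\omega\|_\infty^p<\infty\quad\text{for all }p>0. \tag{2}$$

Here and below, $\Rightarrow$ denotes convergence in law in $C[0,1]$.

## III. Ground states in disordered media: the models

### A. The random-periodic lattice model

This is the model of Ref. [1]. Fix $\ell\ge3$. Let $V_{ij}$, with $i\in\mathbb Z/L\mathbb Z$ and $j\in\mathbb Z/\ell\mathbb Z$, be independent and identically distributed (i.i.d.), with a law that has no atoms. No moment assumption is made.

A path is an integer sequence with $|u_{i+1}-u_i|\le1$, and its energy is

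$$E(u)=\sum_{i=1}^LV_{i,\,u_i\bmod\ell}.$$

The ground state minimizes $E$ among the untilted closed paths, $u_{i+L}=u_i$. It is almost surely unique up to adding a multiple of $\ell$. We interpolate it linearly.

### B. The random-manifold scaling limit

The directed landscape $\mathcal L(x,s;y,t)$, $s<t$, represents minus the centered and rescaled optimal energy from $(x,s)$ to $(y,t)$. We call it the weight. It is the proven limit of several solvable models, including exponential last passage percolation [8,9]. We use the following properties [8].

* $\mathcal L$ is continuous, and its restrictions to disjoint time slabs are independent.
* For $s<r<t$, $\mathcal L(x,s;y,t)=\max_z[\mathcal L(x,s;z,r)+\mathcal L(z,r;y,t)]$. Any two points are joined by a geodesic, along which weights add.
* The field $\mathcal L(x,s;y,t)+(x-y)^2/(t-s)$ is stationary in $x$ and in $y$ separately. It has the law of $(t-s)^{1/3}$ times the field for a unit slab, with lengths measured in units of $(t-s)^{2/3}$.
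* $\mathcal L(0,0;0,1)$ is a GUE Tracy–Widom variable $\mathsf T$.

The tails of $\mathsf T$ are [17]

$$\mathbb P(\mathsf T>w)\sim\frac{e^{-\frac43w^{3/2}}}{16\pi w^{3/2}},\qquad \mathbb P(\mathsf T<-w)\le Ce^{-cw^3}. \tag{3}$$

As in Ref. [1], we optimize over the starting point. For $R\ge0$ put

$$W_R=\max_{0\le x\le R}\mathcal L(x,0;x,1).$$

The ground state $\gamma$ is a geodesic from $(x,0)$ to $(x,1)$ for a maximizing $x$, with any measurable choice in case of ties. Its MRH is $h_m=\max\gamma-\int_0^1\gamma$.

Up to a model-dependent factor, $R$ corresponds to the aspect ratio $\ell/L^{2/3}$. The case $R=0$ is the pinned line, called RMG′ in Ref. [1].

## IV. Results

### A. Narrow samples

**Theorem 1.** *In the model of Section III A there is a constant $a_\ell\in(0,\infty)$ such that, as $L\to\infty$,*

$$\Big(\frac{u_{Lt}-u_0}{a_\ell\sqrt L}\Big)_{0\le t\le1}\Rightarrow B .$$

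*The variable $h_m/(a_\ell\sqrt L)$ converges to the Airy distribution, in law and with all moments.*

Because the moments converge, the result also holds in the two normalizations of Ref. [1], by the mean and by the standard deviation.

A central limit theorem for a free end does not suffice here. At zero temperature, closing the line is a constraint on an optimization problem, and cannot be imposed by conditioning a random walk. We replace the constraint by a small random tilt and use the exchangeability of independent blocks (Appendix A).

### B. Wide samples

**Theorem 2.** *In the model of Section III B, let $\beta=(6\log R)^{1/3}$. As $R\to\infty$,*

$$\sqrt{2\beta}\,\big(\gamma-\gamma(0)\big)\Rightarrow B .$$

*The variable $\sqrt{2\beta}\,h_m$ converges to the Airy distribution, in law and with all moments. In particular,*

$$\mathbb E\,h_m\sim\frac{\sqrt\pi}{4}\,(6\log R)^{-1/6}.$$

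In wide samples the two universality classes thus have the same MRH distribution. By Eq. (1), its version $\psi$ with zero mean and unit variance satisfies

$$\log\psi(y)\sim-\Big(\frac52-\frac{3\pi}4\Big)y^2 .$$

This proves the Gaussian tail conjectured in Ref. [1], with its coefficient, in the regimes of Theorems 1 and 2.

The closest earlier result is Theorem 1.1 of Ref. [12]. It states that, conditionally on $\mathcal L(0,0;0,1)>H$, the pinned geodesic multiplied by $2H^{1/4}$ tends to $B$. Our amplitude agrees with theirs at $H=\beta^2/4$. However, their theorem does not determine the law of the ground state. Conditioning at a fixed point counts each favorable region in proportion to its width, whereas optimization counts it once. Optimization also compares weights at the fine precision $1/\beta$.

Our proof (Appendix C) does not use that theorem. We sample a closed line at $k$ times. Its weight is then a stationary random field on $\mathbb R^k$ minus the elastic energy $Q$. The local maxima of a stationary field have Lebesgue intensity, so the direction of the shape is exactly uniform on the $Q$-sphere, given the weight. When $k$ grows slowly with $R$, the radius concentrates, and Eq. (2) gives the bridge.

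The stationarity used here is the statistical tilt symmetry [18]. Reference [12] also uses this symmetry, notably to prove tightness.

### C. Finite windows and boundary conditions

**Theorem 3.** *For every fixed $R\ge0$,*

$$\lim_{z\to\infty}z^{-3}\log\mathbb P(h_m>z)=-32\sqrt3 .$$

By Section II, no Gaussian interface has this MRH distribution, whatever its spectrum. So non-Gaussian corrections, as observed in Ref. [1], do survive in the scaling limit at finite $R$, and a Gaussian tail is ruled out there. The limits $z\to\infty$ and $R\to\infty$ do not commute.

The lower bound (Appendix D) is realized by the parabola $-6z\,t(1-t)$, whose maximum lies at the ends of the line. It relies on the large deviation principle of Ref. [13], where the constant $32/3$ was found for $\max|\gamma|$ at $R=0$. For $R=0$, our constant can also be extracted from the variational problem and rate function bounds of that paper.

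## V. Conclusions

We have proved that the MRH of the ground state is Airy distributed in narrow periodic samples and in very wide random-manifold samples. In finite windows it has a cubic tail with an explicit constant.

The scope of these results should be kept in mind. Theorem 1 concerns the lattice model itself. Theorems 2 and 3 concern the directed landscape in the plane. We do not prove that the lattice model with Gaussian disorder converges to it, and we do not treat the periodic landscape [19] or depinning.

The RMG simulations of Ref. [1] take $\ell=L$, so that $R\propto L^{1/3}$ diverges together with $L$. For this joint limit, Theorem 2 suggests an Airy law with $h_m\propto L^{2/3}(\log L)^{-1/6}$. This is a prediction and not a theorem. Since $\beta$ grows extremely slowly, it is compatible with a different effective distribution at the simulated sizes.

## Appendix A: Proof of Theorem 1

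In all appendices, $C$ and $c$ are positive constants that may change from line to line.

We also consider paths of winding $n$, meaning $u_{i+L}=u_i+n\ell$. Let $e(n)$ be their minimal energy. The *tilted energy* is $E(u)-\theta(u_L-u_0)$, and it is minimized over all windings.

**Step 1: $e$ is convex.** This is the exchange argument of Aubry–Mather theory. Let $u$ and $v$ be optimal for the windings $n-1$ and $n+1$, and put $\Delta=v-u$. Then $\Delta$ changes by at most $2$ per step and gains $2\ell$ per period. Hence there are indices $a<b<a+L$ with

$$\Delta_a\le0<\Delta_{a+1},\qquad \Delta_b\le\ell<\Delta_{b+1}.$$

Two paths with steps in $\{-1,0,1\}$ can be exchanged on a bond where they cross, without creating a longer step. Exchanging the portions on $(a,b]$ produces two paths of winding $n$ with the same total energy as $u$ and $v$. Thus $2e(n)\le e(n-1)+e(n+1)$.

**Step 2: anchors.** Choose compact intervals $I_-$ and $I_+$ of positive probability, with $I_+$ to the right of $I_-$ at distance $\delta>0$. Let $K$ be the diameter of their union, and put $\theta_0=\delta/4$.

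Cut the columns $1,\dots,L$ into cells of $2r+1$ columns and a shorter remainder. Call a cell a *valley* if, in all its columns, $V_{i0}\in I_-$ and $V_{ij}\in I_+$ for $j\ne0$. The central site of row $0$ in a valley is an *anchor*.

We claim that, for a large fixed $r$ and all $|\theta|\le\theta_0$, every tilted minimizer visits every anchor. Suppose that a path avoids row $0$ in the $r$ columns on one side of an anchor. We can reroute it there to reach row $0$ within $\ell$ steps, follow that row, and rejoin the old path within $\ell$ steps. The tilted energy changes by at most

$$2\ell K-(r-2\ell)\delta+\theta_0(r+1+2\ell),$$

which is negative for large $r$. So a minimizer visits row $0$ on both sides of the anchor. Between these visits, flattening an excursion of $s\ge1$ columns changes the tilted energy by at most $-s\delta+\theta_0(s+1)<0$. This proves the claim.

**Step 3: blocks.** A block consists of the columns after one anchor, up to and including the column of the next. Being a valley is a product event. Therefore, in an infinite sequence of columns, the blocks are i.i.d., and their lengths $\tau_j$ have exponential tails.

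The ring contains the first $N$ blocks and one closing block, whose length $\tau_0$ also has an exponential tail. We have $N/L\to1/\mathbb E\tau_1$ in probability, and $N\ge cL$ outside an event of probability $O(e^{-cL})$.

Let $D_j(\theta)\in\ell\mathbb Z$ be the displacement of the path of least tilted energy across block $j$, from anchor to anchor. For each fixed $\theta$ it is almost surely unique, and $|D_j|\le\tau_j$. Optimal displacements are nondecreasing in $\theta$. By reflection, $D_j(-\theta)$ has the law of $-D_j(\theta)$. We claim that

$$\mathbb E D_1(0)^2>0,\qquad \mathbb ED_1(\theta)>0\quad\text{for }\theta>0. \tag{A1}$$

To see this, take a block with exactly one cell between its two valleys. Consider the path that follows row $0$, except that it climbs $\ell$ steps in that cell. Fix a point $a_*$ in the support of the disorder restricted to $I_-$.

With positive probability, the sites of this path have values in $I_-$ within $\epsilon$ of $a_*$, while all other sites have values in $I_+$. For small $\epsilon$, this forces $D_1(0)=\ell$.

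Now impose the same low values on the mirror image of the path as well. If $2\tau_1\epsilon<\theta\ell$, then $D_1(\theta)>0>D_1(-\theta)$. Since $2\mathbb ED_1(\theta)=\mathbb E[D_1(\theta)-D_1(-\theta)]$ and the last integrand is nonnegative, Eq. (A1) follows.

**Step 4: removing the constraint.** Fix $\theta\in(0,\theta_0]$. The total displacement of the tilted minimizer differs from $\sum_{j=1}^ND_j(\theta)$ by at most $\tau_0$. By Eq. (A1) and Cramér's bound, outside an event of probability $O(e^{-cL})$, its winding is positive for the tilt $\theta$ and negative for the tilt $-\theta$.

By Step 1, the ground state is then a tilted minimizer for some $\theta'\in[-\theta,\theta]$. So it visits all anchors, and its block displacements satisfy

$$D_j(-\theta)\le D_j\le D_j(\theta).$$

Almost surely, $D_1(\pm\theta)=D_1(0)$ for small $\theta$. The law of large numbers, followed by $\theta\downarrow0$, therefore gives

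$$\frac1N\sum_{j=1}^ND_j^2\to\mathbb ED_1(0)^2\quad\text{in probability}. \tag{A2}$$

**Step 5: exchangeability.** Replace the ground state by the best untilted path through all the anchors. By Step 4, the two agree outside an event of probability $O(e^{-cL})$.

Given $N$, permuting the blocks $1,\dots,N$ preserves the law of the disorder and permutes the displacements of this path. So $D_1,\dots,D_N$ are exchangeable. Their sum is at most $\tau_0$ in absolute value, and $\max_j\tau_j=O(\log L)$ in probability.

We now use Theorem 24.2 of Ref. [20]. For an exchangeable array whose sum tends to $0$, whose sum of squares tends to $1$, and whose largest modulus tends to $0$, all in probability, the partial sum process converges to $B$. By Eq. (A2), it applies conditionally on $N$.

The $j$th anchor lies at $j\,\mathbb E\tau_1+o(L)$, uniformly in probability, and the path moves by at most $\tau_j$ inside block $j$. This proves convergence to the bridge, with

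$$a_\ell^2=\mathbb ED_1(0)^2/\mathbb E\tau_1 .$$

For the moments, condition on the unordered values $D_j$ and let $p>2$. We use Hoeffding's comparison of sampling with and without replacement [21] and the Marcinkiewicz–Zygmund inequality. They bound the $p$th moment of a centered sum of $n$ terms by $C_pn^{p/2}N^{-1}\sum_j\tau_j^p$. Dyadic chaining gives the same bound, with $n=N$, for the maximal centered partial sum.

Averaging yields $\mathbb E\max_i|u_i-u_0|^p\le C_pL^{p/2}$. The exceptional event contributes only $O(L^pe^{-cL})$. Since $h_m$ is a Lipschitz function of the path, the theorem follows. ∎

## Appendix B: Three estimates for the directed landscape

Take a partition $0=t_0<\dots<t_k=1$ and a vector $y=(y_0,\dots,y_{k-1})$, with $y_k=y_0$. Define

$$W(y)=\sum_{i=1}^k\mathcal L(y_{i-1},t_{i-1};y_i,t_i)=\mathcal A(y)-Q(y),\qquad Q(y)=\sum_{i=1}^k\frac{(y_i-y_{i-1})^2}{t_i-t_{i-1}} .$$

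By Section III B, the law of $\mathcal A$ is invariant under all translations of $\mathbb R^k$. Moreover, $W_R$ is the maximum of $W(y)$ over $y_0\in[0,R]$, and it is attained at $y^*=(\gamma(t_i))_i$.

The first lemma is a known decoupling [22; 13, Sec. 3.1]. We include the argument to display the dependence on the number of intervals.

**Lemma 1.** *Let $J_1,\dots,J_M$ be compact intervals at mutual distances at least $r\ge1$. The restrictions of $\mathcal L(\cdot,0;\cdot,1)$ to the squares $J_i\times J_i$ can be coupled with independent copies, so that they all agree outside an event of probability at most $CMe^{-cr^3}$.*

*Proof.* Use exponential last passage percolation, whose rescaled weights and geodesics converge to those of $\mathcal L$ [9]. Widen each $J_i$ by $r/2$ to obtain disjoint open strips. Let environment $i$ agree with the original one in strip $i$ and be fresh elsewhere. These $M$ environments are independent.

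In the original environment and in environment $i$, consider the geodesics from $(a,0)$ to $(a,1)$, for the two points $a$ at distance $r/4$ from $J_i$. Suppose that all four stay within $r/8$ of their vertical lines. By planar ordering, the geodesics from $J_i$ to $J_i$ then stay in strip $i$ in both environments, so their weights agree.

In the limit, each of the four deviations has probability at most $Ce^{-cr^3}$ [8, Prop. 12.3]. Agreement is a closed condition, so any subsequential joint limit is the required coupling. ∎

**Lemma 2.** *Let $\beta\ge4$, $b\in[\beta/2,2\beta]$ and $0<t-s=u\le1$. Let $I,J$ be intervals of length $\beta^{-2}$ at distance $r$, and let $M$ be the maximum of $\mathcal L(\cdot,s;\cdot,t)$ on $I\times J$. Then*

$$\mathbb Ee^{bM}\le C\exp\Big(\frac{b^3u}{12}-\frac{br^2}{u+2\beta^{-3}}\Big).$$

*In particular,*

$$\mathbb Ee^{\beta W_R}\le C(1+\beta^2R)\,e^{\beta^3/12}. \tag{B1}$$

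*Proof.* Equation (3) and Laplace's method give $\mathbb Ee^{\lambda\mathsf T}\le Ce^{\lambda^3/12}$ for all $\lambda\ge0$. Fix $p\in I$ and $q\in J$, and let $(x,y)$ attain $M$. Then

$$\mathcal L(p,s-\beta^{-3};q,t+\beta^{-3})\ge\mathcal L(p,s-\beta^{-3};x,s)+M+\mathcal L(y,t;q,t+\beta^{-3}).$$

Given the middle slab, the two outer terms have means at least $-C/\beta$. By Jensen's inequality, $\mathbb Ee^{bM}$ is at most $C$ times the exponential moment of the left side. The one-point law of the left side gives the stated bound. Covering $[0,R]$ by intervals of length $\beta^{-2}$ gives Eq. (B1). ∎

For $b>0$, let $\mathbb P_b$ be the law with density $e^{bW_R}/\mathbb Ee^{bW_R}$. Define the oscillation

$$\Omega_n=\max_{1\le i\le n}\ \sup_{(i-1)/n\le t\le i/n}\big|\gamma(t)-\gamma\big(\tfrac{i-1}n\big)\big| .$$

**Lemma 3.** *For all $R\ge0$, all $b,r>0$ and every nonzero step function $\phi$,*

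$$\mathbb P_b\Big(\int\phi\,d\gamma>r\Big)\le e^{-br^2/\|\phi\|_2^2},\qquad \mathbb P_b(\Omega_n>r)\le Cn\,e^{-cbnr^2}.$$

*The constants do not depend on $R$, $b$ or $n$.*

*Proof.* Since $\gamma$ is closed, we may subtract the mean of $\phi$. Use the partition on which $\phi$ is constant, and set $g(t)=-\frac1{2b}\int_0^t\phi$, so that $g(0)=g(1)=0$. By stationarity,

$$W^g=\sup_{y_0\in[0,R]}[\mathcal A(y)-Q(y+g)]$$

has the law of $W_R$. Evaluating at $y^*$ gives

$$bW^g\ge bW_R+\int\phi\,d\gamma-\frac{\|\phi\|_2^2}{4b}.$$

Hence $\mathbb E_b\exp(\int\phi\,d\gamma)\le\exp(\|\phi\|_2^2/4b)$, and Chernoff's bound proves the first inequality. In particular,

$$\mathbb P_b(|\gamma(t)-\gamma(s)|>r)\le2e^{-br^2/|t-s|}.$$

Dyadic chaining on each of the $n$ intervals gives the second inequality. ∎

## Appendix C: Proof of Theorem 2

Put $\beta=(6\log R)^{1/3}$ and $H=\beta^2/4$, so that

$$Re^{\beta^3/12}=e^{\beta H}. \tag{C1}$$

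We use the partition $t_i=i/k$ and the parameters

$$\Lambda=\log\beta,\qquad k=\lceil\Lambda^6\rceil,\qquad m=\frac{k-1}2,\qquad\epsilon=\frac1\Lambda,$$

$$d=\frac1\beta,\qquad\eta=13k^2\beta^{-3/2},\qquad w_0=H-\frac{\Lambda^2}\beta .$$

Note that $\beta\eta\to0$. We take $R$ large, and write $|y|$ for the supremum norm on $\mathbb R^k$. A quantity is *negligible* if it is $O(\beta^{-p})$ for every $p$.

### 1. Height and oscillation of the ground state

Apply Lemma 1 to points of $[0,R]$ spaced by $\beta^2$. The coupling error is at most $CRe^{-c\beta^6}$, which is negligible. By Eq. (3), $\mathbb P(\mathsf T>w_0)\ge\beta^{-C}e^{\Lambda^2}/R$. Hence $\mathbb P(W_R<w_0)$ is negligible.

Next, Eqs. (B1) and (C1) and Lemma 3 give

$$\mathbb P\big(W_R\ge w_0,\ \Omega_k>\epsilon\beta^{-1/2}\big)\le\beta^Ce^{\Lambda^2-ck\epsilon^2}.$$

Since $k\epsilon^2\ge\Lambda^4$, this is negligible too. Outside a negligible event we therefore have

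$$W_R\ge w_0,\qquad\Omega_k\le\epsilon\beta^{-1/2},\qquad Q(y^*)\le k^2/\beta. \tag{C2}$$

### 2. Nearby lines of high weight almost coincide

**Lemma 4.** *Let $I$ be an interval of length at most $\beta^3$. Let $S_I$ be the supremum of $\frac12[W(y)+W(y')]$ over pairs with $y_0,y_0'\in I$ and $|y-y'|>d$. Then*

$$\mathbb Ee^{\beta S_I}\le\beta^Ce^{\beta^3/12-\sqrt\beta/16}.$$

*In particular, $\mathbb P(S_I\ge w_0-\eta)\le R^{-1}e^{-\sqrt\beta/20}$.*

*Proof.* At the cost of a factor $k$, fix $i<k$ with $|y_i-y_i'|>d$. Put $t=t_i$ and $\tau=\beta^{-5/2}$. For some $z$,

$$W(y)\le\mathcal L(y_0,0;y_i,t)+\mathcal L(y_i,t;z,t+\tau)+\mathcal L(z,t+\tau;y_0,1),$$

and similarly for $y'$. The first term is absent if $i=0$.

Cut $\mathbb R$ into boxes of length $\beta^{-2}$, and sum over the boxes containing $y_0,y_i,z$ and $y_0',y_i',z'$. Each summand factorizes over the three slabs. The factor of a slab is $\mathbb Ee^{\beta(M+M')/2}$, where $M$ and $M'$ are two box maxima as in Lemma 2.

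For an outer slab of duration $u$, the Cauchy–Schwarz inequality and Lemma 2 bound this factor by

$$C\exp\big[\beta^3u/12-\beta(r^2+r'^2)/4\big].$$

Here $r$ and $r'$ are the distances between the initial and final boxes of the two lines. These Gaussian factors make the whole sum over boxes cost only $\beta^C$.

Since $\beta^3\tau=\sqrt\beta$ and $\frac1{12}-\frac1{48}=\frac1{16}$, it remains to bound the middle factor by $Ce^{\sqrt\beta/48}$. There are two cases.

*(a) One of $r,r'$ is at least $d/8$ in the middle slab.* The Cauchy–Schwarz inequality and Lemma 2 give the bound $C\exp(\sqrt\beta/12-c\beta^{3/2})$, which suffices.

*(b) Both are less than $d/8$.* The boxes of the two lines then lie in two intervals at distance at least $d/2$. After rescaling the slab, Lemma 1 makes $M$ and $M'$ independent, up to an error probability $p\le Ce^{-cd^3/\tau^2}=Ce^{-c\beta^2}$. Using Lemma 2 with $b=\beta/2$ and $b=2\beta$, we get

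$$\mathbb Ee^{\beta(M+M')/2}\le\mathbb Ee^{\beta M/2}\,\mathbb Ee^{\beta M'/2}+\big(p\,\mathbb Ee^{\beta(M+M')}\big)^{1/2}\le Ce^{\sqrt\beta/48}+Ce^{\sqrt\beta/3-c\beta^2}.$$

This proves the moment bound. The last claim follows from Markov's inequality and Eq. (C1). ∎

### 3. Peaks and their intensity

Call $y$ a *local maximum* if it maximizes $\mathcal A$ on $\{z:|z-y|\le2d\}$, with ties broken in favor of the lexicographically largest point. Distinct local maxima are more than $2d$ apart.

The definition commutes with translations. Hence the points $(y,\mathcal A(y))$, for $y$ a local maximum, have an intensity of the form $dy\,n(da)$, where $n$ is a finite measure.

A *peak* is a local maximum with $Q(y)\le1$. We say that it starts at $y_0$. Its *shape* is the linear interpolation of $(y_i-y_0)_i$, which we write as $\sqrt q\,\omega$ with $q=Q(y)$ and $Q(\omega)=1$. Its weight is $w=W(y)=\mathcal A(y)-q$.

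In polar coordinates, the intensity of the peaks is exactly

$$\frac{dy_0}R\ \mathsf U(d\omega)\ \nu(dw,dq). \tag{C3}$$

Here $\nu$ is the image under $w=a-q$ of a constant multiple of $q^{m-1}\mathbf 1_{0<q\le1}\,dq\,n(da)$. In particular, the expected number of peaks that start in $[0,R]$ and have weight above $w$ is

$$T(w)=\int_0^1q^{m-1}F(w+q)\,dq, \tag{C4}$$

for a bounded nonincreasing function $F$. The function $T$ is continuous and tends to $0$ at infinity.

A peak satisfies $|y_i-y_0|\le1$ for all $i$. This has two consequences.

* At most $N_*=\beta^{5k}=e^{O(\Lambda^7)}$ peaks start in any interval of length $\beta^3$.
* The peaks starting in an interval $I$, and their weights, depend only on the $k$ slab fields restricted to $(I+[-2,2])^2$.

Consider the peaks starting in $[0,1]$. The best one has weight at most $W_1$. Every other one is more than $d$ away from the best, so it has weight at most $S_{[0,1]}$. Equation (B1) and Lemma 4 now give

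$$\int e^{\beta w}\,d\nu\le R\big(\mathbb Ee^{\beta W_1}+N_*\,\mathbb Ee^{\beta S_{[0,1]}}\big)\le\beta^Ce^{\beta H}. \tag{C5}$$

The measure $e^{\beta w}\nu$ is a product measure in the variables $(a,q)$. After normalization, $\beta q$ is a Gamma variable of shape $m$, conditioned to be at most $\beta$. Let

$$G=[(1-\epsilon)m/\beta,\ (1+\epsilon)m/\beta].$$

The Chernoff bound for the Gamma law and Eq. (C5) yield

$$\nu(w\ge w_0-\eta,\ q\notin G)\le\beta^Ce^{\Lambda^2-cm\epsilon^2}, \tag{C6}$$

which is negligible.

Finally, for $q\in G$ we have $q-\eta\ge m/2\beta$, and hence $q^{m-1}\le e^{2\beta\eta}(q-\eta)^{m-1}$. Shift $q$ by $\eta$ in the part of Eq. (C4) where $q\in G$, and use Eq. (C6) for the rest. Uniformly for $w\ge w_0-\eta$, we obtain

$$T(w)\le(1+o(1))\,T(w+\eta)+o(1). \tag{C7}$$

### 4. The ground state is close to a peak

By Lemma 4, outside a negligible event, $S_I<w_0-\eta$ for all the intervals $I=[j-1,j+2]$ with integer $0\le j\le R$. Assume this and Eq. (C2).

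Let $\hat y$ maximize $\mathcal A$ on $\{z:|z-y^*|\le3d\}$, with the same rule for ties. On this ball $|\sqrt{Q(z)}-\sqrt{Q(y^*)}|\le6kd$, so $|Q(z)-Q(y^*)|\le\eta$. Therefore $Q(\hat y)\le1$ and

$$W(\hat y)\ge W_R-\eta\ge w_0-\eta .$$

The bound on $S_I$ then forces $|\hat y-y^*|\le d$. The ball of radius $2d$ about $\hat y$ thus lies inside the ball over which we maximized, so $\hat y$ is a peak. By Eq. (C6), we also have $Q(\hat y)\in G$ outside a negligible event.

Let $\mathcal G$ be the event that all of this holds; its complement is negligible. Let $\hat\omega$ be the direction of $\hat y$, and put

$$X=\sqrt{2\beta}\,(\gamma-\gamma(0)),\qquad Z=\sqrt{2m}\,\hat\omega .$$

On $\mathcal G$, the shape of $\hat y$ is uniformly within $2\epsilon\beta^{-1/2}+2d$ of $\gamma-\gamma(0)$. Since $Q(\hat y)\in G$, it follows that

$$\|X-Z\|_\infty\le C\epsilon\,(1+\|Z\|_\infty). \tag{C8}$$

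### 5. The winning direction is uniform

Let $\mathcal B$ be a Borel subset of the sphere, and let $j$ be an integer with $-1\le j\le R+1$. Let $\mathcal E_j$ be the event that $\mathcal G$ holds, $\hat y_0\in[j,j+1)$ and $\hat\omega\in\mathcal B$.

Choose $M=(1-o(1))R/\beta^3$ intervals of length $\beta^3$ in $[0,R]$, at distance at least $2\beta^2$ from each other and from $[j,j+1]$. Let $p(w)$ be the probability that a peak of weight above $w$ starts in a given one of them.

If two such peaks start in the same interval $I$, then $S_I\ge w$. So, for $w\ge w_0$, Lemma 4 gives

$$\frac{\beta^3}RT(w)\le p(w)+\frac{N_*}Re^{-\sqrt\beta/20}.$$

Combining this with Eq. (C7), we have, uniformly for $w\ge w_0-\eta$,

$$Mp(w+\eta)\ge(1-o(1))\,T(w)-o(1). \tag{C9}$$

On $\mathcal E_j$, some peak starting in $[j,j+1)$ has direction in $\mathcal B$ and weight $w\ge w_0-\eta$. Moreover, none of the $M$ intervals holds a peak of weight above $w+\eta$, because $W_R\le w+\eta$.

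Apply Lemma 1 in each of the $k$ slabs to make these $M+1$ regions independent. Then sum over the peaks starting in $[j,j+1)$, using Eq. (C3). This gives

$$\mathbb P(\mathcal E_j)\le CkR\,e^{-c\beta^6}+\frac{\mathsf U(\mathcal B)}R\int_{w_0-\eta}^\infty e^{-Mp(w+\eta)}\,|dT(w)| .$$

By Eq. (C9) and the change of variable $s=T(w)$, the integral is at most $1+o(1)$. Summing over $j$, we find, uniformly in $\mathcal B$,

$$\mathbb P(\mathcal G,\ \hat\omega\in\mathcal B)\le(1+o(1))\,\mathsf U(\mathcal B)+\text{negligible}. \tag{C10}$$

Since $\mathbb P(\mathcal G)\to1$, the law of $\hat\omega$ approaches $\mathsf U$ in total variation. Equations (2) and (C8) now prove that $X\Rightarrow B$.

### 6. Moments

We always have $\|Z\|_\infty\le\sqrt k$. So Eqs. (2), (C8) and (C10) show that $\mathbb E[\|X\|_\infty^p;\mathcal G]$ stays bounded for every $p$.

On the complement of $\mathcal G$, a crude bound is enough. Since $W_R\ge\mathcal L(0,0;0,1)$, Eqs. (3) and (B1) give $\mathbb Ee^{\pm\beta W_R}\le e^{C\beta^3}$. By the Cauchy–Schwarz inequality and Lemma 3,

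$$\mathbb P(\Omega_1>r)\le\big(\mathbb Ee^{-\beta W_R}\;\mathbb Ee^{\beta W_R}\;\mathbb P_\beta(\Omega_1>r)\big)^{1/2}\le e^{C\beta^3-c\beta r^2}.$$

Every moment of $\|X\|_\infty=\sqrt{2\beta}\,\Omega_1$ is thus at most a power of $\beta$. By the Cauchy–Schwarz inequality again, the negligible event contributes $o(1)$. All moments of $\|X\|_\infty$ stay bounded, which completes the proof. ∎

## Appendix D: Proof of Theorem 3

**Upper bound.** Fix $\delta\in(0,1/2)$ and an integer $n\ge2$. Put

$$Z_j=\gamma(j/n)-\frac1n\sum_{i=0}^{n-1}\gamma(i/n),\qquad\text{so that}\quad h_m\le\max_jZ_j+2\Omega_n .$$

We can write $Z_j=\int\phi_j\,d\gamma$, where $\phi_j$ is the centered step function whose values on the $n$ intervals are a permutation of $0,\frac1n,\dots,\frac{n-1}n$, minus their mean. Hence

$$\|\phi_j\|_2^2=\frac{n^2-1}{12n^2}\le\frac1{12}.$$

Choose $n$ so large that $cn\delta^2\ge12$, with $c$ as in Lemma 3. That lemma then gives

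$$\mathbb P_b(h_m>z)\le C_\delta\,e^{-12b(1-2\delta)^2z^2}.$$

By Eqs. (3) and (B1), for $b\ge4$,

$$\mathbb P(h_m>z)\le\mathbb P(W_R<-\delta z^2)+e^{b\delta z^2}\,\mathbb Ee^{bW_R}\,\mathbb P_b(h_m>z)$$

$$\le Ce^{-c\delta^3z^6}+C_\delta(1+b^2R)\exp\Big[\frac{b^3}{12}+b\delta z^2-12b(1-2\delta)^2z^2\Big].$$

Take $b=4\sqrt3\,z$. Let $z\to\infty$ and then $\delta\to0$. The coefficient of $z^3$ in the last exponent tends to $16\sqrt3-48\sqrt3=-32\sqrt3$.

**Lower bound.** We use the following case of Theorem 1.1 and Section 1.1 of Ref. [13]. Let $f$ be a smooth function on $[0,1]$ and let $\rho>0$. Give a path $p$ the length

$$\lambda(p)=\rho\,\big|\{t:p(t)=f(t)\}\big|-\int p'^2,$$

and let $\mathsf e(x,s;y,t)$ be the supremum of the lengths of paths from $(x,s)$ to $(y,t)$. Put $\mathcal L_z(x,s;y,t)=z^{-2}\mathcal L(zx,s;zy,t)$. Then, for any bounded set of arguments and any $\epsilon>0$,

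$$\mathbb P\big(|\mathcal L_z-\mathsf e|<\epsilon\text{ uniformly on that set}\big)\ge\exp\Big[-\Big(\frac43\rho^{3/2}+o(1)\Big)z^3\Big]. \tag{D1}$$

Choose $\xi>1$ and $f(t)=-6\xi t(1-t)$, whose MRH is $\xi$. Choose $\rho>12\xi^2$, and put $\kappa=\sqrt{12\xi^2/\rho}<1$.

We first show that $f$ is stable among closed paths. Let $p=f+\varphi$ with $\varphi(0)=\varphi(1)=x$, and let $S=\{\varphi\ne0\}$. Integration by parts gives

$$\lambda(f)-\lambda(p)=\rho|S|+\|\varphi'\|_2^2+24\xi\Big(x-\int\varphi\Big).$$

The function $\psi=\operatorname{sign}(\varphi)(|\varphi|-|x|)_+$ vanishes at both ends and outside $S$. It satisfies $|\psi'|\le|\varphi'|$ and $|\psi-\varphi|\le|x|$.

On each component of $\{\psi\ne0\}$, of length $s\le1$, we have $|\int\psi|\le(s^3/12)^{1/2}(\int\psi'^2)^{1/2}$. Summing over the components with the Cauchy–Schwarz inequality,

$$24\xi\Big|\int\psi\Big|\le2\kappa\sqrt{\rho|S|}\,\|\varphi'\|_2\le\kappa\big(\rho|S|+\|\varphi'\|_2^2\big).$$

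Consequently,

$$\lambda(p)\le\lambda(f)+48\xi|x|-(1-\kappa)\|\varphi'\|_2^2 . \tag{D2}$$

Now fix $0<\delta<(\xi-1)/2$. The rescaled ground state $\gamma/z$ starts at some $x\in[0,R/z]$, and $R/z\to0$. Suppose that it is not uniformly within $\delta$ of $f$. Then it passes through a point $(y,t)$ with $|y-f(t)|=\delta$, and optimality gives

$$\mathcal L_z(0,0;0,1)\le\mathcal L_z(x,0;y,t)+\mathcal L_z(y,t;x,1). \tag{D3}$$

All the arguments here lie in a fixed bounded set.

Replace $\mathcal L_z$ by $\mathsf e$ in Eq. (D3). The left side becomes at least $\lambda(f)$. By Eq. (D2), the right side becomes at most

$$\lambda(f)+48\xi x-(1-\kappa)(\delta-x)^2 .$$

So, for large $z$, Eq. (D3) is impossible on the event in Eq. (D1) with $\epsilon=(1-\kappa)\delta^2/8$. On that event $\|\gamma/z-f\|_\infty\le\delta$, and hence $h_m\ge(\xi-2\delta)z>z$.

We conclude that

$$\liminf_{z\to\infty}z^{-3}\log\mathbb P(h_m>z)\ge-\tfrac43\rho^{3/2}.$$

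Letting $\xi\downarrow1$ and $\rho\downarrow12$ gives $-\frac43\,12^{3/2}=-32\sqrt3$. ∎

## References

[1] J. Rambeau, S. Bustingorry, A. B. Kolton and G. Schehr, *Maximum relative height of elastic interfaces in random media*, arXiv:1107.5997.

[2] S. Raychaudhuri, M. Cranston, C. Przybyla and Y. Shapir, Phys. Rev. Lett. **87**, 136101 (2001).

[3] S. N. Majumdar and A. Comtet, Phys. Rev. Lett. **92**, 225501 (2004); J. Stat. Phys. **119**, 777 (2005).

[4] G. Schehr and S. N. Majumdar, Phys. Rev. E **73**, 056103 (2006).

[5] G. Györgyi, N. R. Moloney, K. Ozogány and Z. Rácz, Phys. Rev. E **75**, 021123 (2007).

[6] É. Brunet, *Fluctuations of the winding number of a directed polymer in a random medium*, arXiv:cond-mat/0310342.

[7] Y. Gu and T. Komorowski, *Fluctuations of the winding number of a directed polymer on a cylinder*, arXiv:2207.14091.

[8] D. Dauvergne, J. Ortmann and B. Virág, *The directed landscape*, Acta Math. **229**, 201 (2022).

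[9] D. Dauvergne and B. Virág, *The scaling limit of the longest increasing subsequence*, arXiv:2104.08210.

[10] R. Basu and S. Ganguly, *Connecting eigenvalue rigidity with polymer geometry: diffusive transversal fluctuations under large deviation*, Ann. Inst. H. Poincaré Probab. Stat. (2023).

[11] Z. Liu, *When the geodesic becomes rigid in the directed landscape*, Electron. Commun. Probab. (2022); Z. Liu and Y. Wang, Electron. J. Probab. (2024).

[12] S. Ganguly, M. Hegde and L. Zhang, *Brownian bridge limit of path measures in the upper tail of KPZ models*, arXiv:2311.12009.

[13] S. Das, D. Dauvergne and B. Virág, *Upper tail large deviations of the directed landscape*, arXiv:2405.14924.

[14] E. T. Seppälä, M. J. Alava and P. M. Duxbury, *Extremal statistics in the energetics of domain walls*, arXiv:cond-mat/0102318.

[15] L. Chen and F. Pu, *Gumbel fluctuations of the maximum of the Airy₁ process*, arXiv:2611.23658.

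[16] S. Janson and G. Louchard, Electron. J. Probab. **12**, 1600 (2007).

[17] J. Baik, R. Buckingham and J. DiFranco, Commun. Math. Phys. **280**, 463 (2008).

[18] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[19] A. Aggarwal, I. Corwin and D. Schmid, *Periodic directed landscape*, arXiv:2607.18104.

[20] P. Billingsley, *Convergence of Probability Measures*, 1st ed. (Wiley, New York, 1968).

[21] W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963), Theorem 4.

[22] D. Dauvergne, *Non-uniqueness times for the maximizer of the KPZ fixed point*, arXiv:2202.01700, Prop. 2.6; Z. Himwich and S. Parekh, *The directed landscape is a black noise*, arXiv:2404.16801, Lemma 3.2.
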